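\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title{A sharp container theorem for sumsets and product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\begin{abstract}
We prove that the $k$-element sets $A\subset\{1,\ldots,n\}$ with $|A+A|\le Kk$ can be almost covered by $n^{O(K\log k)}$ sets of size about $Kk/2$. Earlier container theorems have an exponent of at least $\sqrt{Kk}$, while ours is optimal up to the logarithm. The theorem holds for products of any number $h$ of factors in any group. We use it to show that counting the $k$-element sets with at most $m$ products reduces to finding the largest set with about $m$ products, provided that $m$ is below $k^h/(\log n)^{h-1}$ by a power of $\log k$. This range is best possible up to the power of $\log k$.
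\end{abstract}

\subjclass[2010]{11P70, 11B30}

\keywords{small doubling, popular sums, containers, product sets, removal lemma}

\maketitle

\section{Introduction}

Freiman's theorem \cite{freiman} places a set $A\subset\mathbb{Z}$ with $|A+A|\le K|A|$ inside a generalised progression. Such a progression has a very short description, but it may have to be larger than $A$ by a factor exponential in $K$. For counting problems one needs a superset of the right size, namely about $\frac12|A+A|$, and it is enough to know that it comes from a short list fixed in advance. The members of such a list are called \emph{containers}. Our goal is to find out how short the list can be.

The motivating problem is the conjecture of Alon, Balogh, Morris and Samotij \cite{abms} that, in a suitable range, at most $2^{o(k)}\binom{m/2}{k}$ sets $A\subset[n]=\{1,\ldots,n\}$ satisfy $|A|=k$ and $|A+A|\le m$. Green and Morris \cite{green-morris} proved it for $m=O(k)$ by means of a regularity lemma. Mazur \cite{mazur} combined that lemma with a structure theorem for sets with few popular sums, and showed that for $k$ comparable with $n$ the non-exceptional sets lie almost entirely in a progression of length about $m/2$. Campos \cite{campos} brought hypergraph containers to the problem, and Campos, Coulson, Serra and W\"otzel \cite{ccsw} developed a multipartite version for product sets in arbitrary groups. Liu, Mattos and Szab\'o \cite{lms} constructed $n^{O(\sqrt m)}$ containers and deduced the conjecture for $m=o(k^2/\log^2n)$. An example of Morris (see \cite{campos}) shows that one cannot go beyond $k^2/\log n$. Further results on two summands can be found in \cite{ccmms,cdm,nv}.

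In these container theorems a container is determined by a subset of $A$ large enough to generate much of the sumset. For $h$ summands this takes about $m^{1/h}$ elements, even if the doubling is bounded. We will see that for $h=2$ about $K\log k$ elements suffice, if we agree to leave a small proportion of $A$ uncovered. Some such concession is unavoidable.

Neither commutativity nor the number of summands matters in the argument, so we work in the following setting. Let $G$ be a group, let $Y$ be a set of size $n$, let $h\ge2$, and let $\phi_1,\ldots,\phi_h:Y\to G$ be injections. For $A\subset Y$ put
\begin{equation*}
\Phi(A)=\{\phi_1(a_1)\phi_2(a_2)\cdots\phi_h(a_h):a_1,\ldots,a_h\in A\}.
\end{equation*}
Examples include the sumset $hA$, the sum of dilates $\lambda_1\cdot A+\cdots+\lambda_h\cdot A$ in $\mathbb{Z}$, and the product sets $A^h$ and $AA^{-1}A$. Throughout the paper $3\le k\le\min(m,n)$, and we write
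\begin{gather*}
\cA=\{A\subset Y:|A|=k,\ |\Phi(A)|\le m\},\qquad r=(m/k)^{1/(h-1)},\\
\ex(m)=\max\{|X|:X\subset Y,\ |\Phi(X)|\le m\}.
\end{gather*}
Note that $\ex(m)\le m$, and that for $h=2$ the number $r$ is the doubling constant. We can now state the main result.

\begin{thm}\label{main}
For every $h\ge2$ and $0<\epsilon<1$ there is a constant $C$ with the following property. For any $G,Y,\Phi,k,m$ as above there is a family of at most $n^{Cr\log m}$ pairs $(X,E)$ of subsets of $Y$ such that:
\begin{itemize}
\item each pair satisfies $|\Phi(X)|\le(1+\epsilon)m$ and $|E|\le\epsilon m$,
\item each $A\in\cA$ satisfies $|A\setminus(X\cup E)|\le\epsilon k$ for some pair.
\end{itemize}
\end{thm}

For $A+A$ in $\mathbb{Z}$ the containers $X\cup E$ have size at most $(\frac12+2\epsilon)m+1$. The factor $r$ in the exponent is necessary for every $h$, and the logarithm cannot be deleted in general; the examples are at the end of Section \ref{sec-complete}.

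All $k$-element subsets of a set attaining $\ex(m)$ belong to $\cA$. Our second theorem says that in every group this construction essentially determines $|\cA|$.

\begin{thm}\label{count}
For every $h\ge2$ there is a constant $B$, and for every $0<\epsilon<1$ there is $c=c(h,\epsilon)>0$, such that if
\begin{equation}\label{range}
m\le\frac{ck^h}{(\log n)^{h-1}(\log k)^B},
\end{equation}
then
\begin{equation*}
\binom{\ex(m)}{k}\le|\cA|\le\binom{\ex((1+\epsilon)m)+\epsilon m}{k}.
\end{equation*}
\end{thm}

The power of $\log n$ in \eqref{range} is the correct one for every $h$, and it is here that we need the small number of containers. Hypergraph containers, together with Proposition \ref{removal} below, would lead to the same conclusion with a larger power of $\log n$. For $A+A$ in $\mathbb{Z}$ our range is wider than that of \cite{lms} when $\log n$ exceeds a fixed power of $\log k$, and narrower otherwise.

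Theorem \ref{count} turns an asymptotically sharp sumset inequality into a counting theorem. Here is what it gives in the integers.

\begin{thm}\label{integers}
Fix nonzero integers $\lambda_1,\ldots,\lambda_h$ with greatest common divisor $1$ and let $\Lambda=\sum_i|\lambda_i|$. Suppose that $k\to\infty$, that $\Lambda k\le m\le\Lambda n$, and that \eqref{range} holds with $c=o(1)$. Then the number of sets $A\subset[n]$ with $|A|=k$ and $|\lambda_1\cdot A+\cdots+\lambda_h\cdot A|\le m$ is
\begin{equation*}
\binom{(1+o(1))m/\Lambda}{k}.
\end{equation*}
If all $\lambda_i$ equal $1$, then all but a proportion $o(1)$ of these sets have $k-o(k)$ elements in an arithmetic progression of length $(1+o(1))m/h$.
\end{thm}

For two factors the method also describes the set of popular products. We use the counting measure on $G$, so that $f*g(x)=\sum_yf(y)g(y^{-1}x)$.

\begin{thm}\label{cover}
Let $Y\subset G$, $K\ge1$ and $0<\epsilon<1$. There is a family of at most $n^{O(\epsilon^{-1}K\log(Kk/\epsilon))}$ subsets of $G$ such that for every $k$-element set $A\subset Y$ some member $F$ of the family satisfies
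\begin{equation*}
|F\setminus AA|+|\{x:1_A*1_A(x)\ge k/K\}\setminus F|\le\epsilon Kk.
\end{equation*}
\end{thm}

In finite abelian groups Alon and Pham \cite{alon-pham} obtained such a family with no error, but with an exponent quadratic in $K$. Having no error and a linear exponent at once would prove, for abelian groups, Alon's conjecture \cite{alon} on the independence number of random Cayley graphs. Theorem \ref{cover} falls short of that.

Until the end of Section \ref{sec-pop} implied constants depend only on $h$. For a function $w$ and a set $S$ we write $w(S)=\sum_{x\in S}w(x)$. Binomial coefficients with a real upper argument are discussed in the appendix.

\section{Sampling argument}

In this section we divide the $k$-element subsets of $Y$ into few classes, so that two sets in the same class act in almost the same way by convolution. Grouping objects which share a good random sample is an idea of Croot and Sisask \cite{croot-sisask}, and the moment computation is similar to that of Alon and Roichman \cite{alon-roichman}.

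For $w:Y\to\mathbb{R}$ let $w_i:G\to\mathbb{R}$ be given by $w_i(\phi_i(y))=w(y)$, and by $w_i=0$ outside $\phi_i(Y)$. We call $w$ \emph{$(\delta,\gamma)$-uniform} if
\begin{equation*}
\max(\|w_i*g\|_2,\|g*w_i\|_2)\le\delta\|g\|_2+\gamma\|g\|_1
\end{equation*}
for all $i$ and all finitely supported $g:G\to\mathbb{R}$. This property is preserved by averaging. The term with $\gamma$ is what keeps the sample size independent of $G$ and $n$.

\begin{prp}\label{sample}
Let $0<\delta,\gamma\le\frac12$ and $E\subset Y$, and write $\mu_A=\frac1k1_{A\setminus E}$. The $k$-element subsets of $Y$ can be divided into at most $n^t$ classes, where $t=O(\delta^{-2}\log(1/\gamma))$, so that $\mu_A-\mu_{A'}$ is $(\delta,\gamma)$-uniform whenever $A$ and $A'$ are in the same class.
\end{prp}

\begin{proof}
Put $q=\lceil\log_2(4h/\gamma)\rceil$ and $t=\lceil200q/\delta^2\rceil$. To a tuple $(a_1,\ldots,a_t)\in Y^t$ assign the function $\sigma=\frac1t\sum_j1_{\{a_j\}\setminus E}$. It is enough to find, for each $A$, a tuple for which $\sigma-\mu_A$ is $(\delta/2,\gamma/2)$-uniform, as we can then classify the sets by their tuples.

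Choose $a_1,\ldots,a_t\in A$ uniformly and independently. Fix $i$ and let $f=(\sigma-\mu_A)_i$. Then $f=\frac1t\sum_j\xi_j$, where the functions $\xi_j$ are independent, have mean zero and satisfy $\|\xi_j\|_1\le2$. Write $\tilde f(x)=f(x^{-1})$ and let $L$ be the operator $g\mapsto f*g$ on $\ell^2(G)$. With $e_x=1_{\{x\}}$, consider
\begin{equation*}
M_i=\langle(L^*L)^qe_1,e_1\rangle=(\tilde f*f)^{*q}(1)\ge0.
\end{equation*}
Expanding the convolution gives $t^{2q}$ terms, each of absolute value at most $(2/t)^{2q}$. A term in which some index $j$ appears exactly once has mean zero. The other terms use at most $q$ distinct indices, so there are at most $\binom tqq^{2q}\le(etq)^q$ of them. Hence
\begin{equation*}
\mathbb{E}M_i\le(4eq/t)^q\le(\delta^2/16)^q,
\end{equation*}
and we can fix a tuple with $M_i\le h(\delta^2/16)^q$ for all $i$.

Let $P$ be the spectral projection of $L^*L$ corresponding to $(\delta^2/4,\infty)$. Then $\|Pe_1\|_2^2\le(4/\delta^2)^qM_i\le h4^{-q}$. Since $P$ commutes with right translations, the same bound holds for every $e_x$, and so $\|Pg\|_2\le h2^{-q}\|g\|_1$. As $\|L\|\le\|f\|_1\le2$, we get
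\begin{equation*}
\|f*g\|_2\le\|L(g-Pg)\|_2+2\|Pg\|_2\le\tfrac\delta2\|g\|_2+\tfrac\gamma2\|g\|_1.
\end{equation*}
The operator $g\mapsto g*f$ commutes with left translations, and its corresponding moment $(f*\tilde f)^{*q}(1)$ also equals $M_i$. The same argument therefore applies to it.
\end{proof}

This is already enough for the statement about popular products.

\begin{proof}[Proof of Theorem \ref{cover}]
Apply Proposition \ref{sample} with $h=2$, both $\phi_i$ equal to the inclusion, $E=\emptyset$, $\delta^2=\epsilon/(64K)$ and $\gamma=\delta/\sqrt k$. From each class pick one set $A'$ and put $F=\{x:1_{A'}*1_{A'}(x)\ge k/(2K)\}$. If $A$ is in the same class and $f=\mu_A-\mu_{A'}$, then
\begin{equation*}
\|1_A*1_A-1_{A'}*1_{A'}\|_2=k^2\|f*\mu_A+\mu_{A'}*f\|_2\le4\delta k^{3/2}.
\end{equation*}
At each point counted in the theorem the two convolutions differ by at least $k/(2K)$. There are thus at most $64\delta^2K^2k=\epsilon Kk$ such points.
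\end{proof}

\section{Containers with few popular products}\label{sec-pop}

Call a set $X\subset Y$ \emph{$\eta$-concentrated} if there is $Z\subset G$ with $|Z|\le m$ such that $\phi_1(x_1)\cdots\phi_h(x_h)\in Z$ for all but at most $\eta m^h$ tuples of elements of $X$. For $X+X$ this implies $\sum_x\min(1_X*1_X(x),t)\le tm+\eta m^2$, which is the kind of hypothesis studied in \cite{mazur}. At most $m|X|^{h-1}$ tuples have their product in $Z$, so an $\eta$-concentrated set has at most $(1+\eta)m$ elements.

The aim of this section is the following version of Theorem \ref{main}, in which the exponent depends polynomially on the error. Put $b=6(h^2+1)$.

\begin{prp}\label{popular}
Let $0<\eta\le\frac12$. There is a family of at most $n^{O(\eta^{-b}r\log m)}$ pairs $(X,E)$ of subsets of $Y$ such that:
\begin{itemize}
\item in each pair $X$ is $\eta$-concentrated and $|E|\le\eta m$,
\item each $A\in\cA$ satisfies $|A\setminus(X\cup E)|\le\eta k$ for some pair.
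\end{itemize}
\end{prp}

The idea is to average the functions $\mu_A$ over a class. If the average is $O(1/m)$ pointwise, it is a dense model for every member of the class, in the spirit of \cite{green-primes}, and one of its level sets will be our container. If not, it points to a small set which captures a part of many members, and we move that set to $E$. The first lemma deals with the former case. We write $\Phi[w]=w_1*\cdots*w_h$.

\begin{lm}\label{model}
Let $0<\theta\le\frac12$ and $E\subset Y$. Let $\cB\subset\cA$ be a nonempty family lying in one class of Proposition \ref{sample}, applied with $\delta=\theta^2/\sqrt r$ and $\gamma=\theta/\sqrt m$. Put
\begin{equation*}
\nu=\frac1{|\cB|}\sum_{A\in\cB}\mu_A,\qquad T=\Big\{y\in Y:\nu(y)>\frac2{\theta^2m}\Big\},\qquad\nu'=\nu1_{Y\setminus T}.
\end{equation*}
If $\nu(T)\le\theta$, then there is $Z\subset G$ with $|Z|\le m$ and $\Phi[\nu'](G\setminus Z)\le C_1\theta$, where $C_1\ge4$ depends only on $h$.
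\end{lm}

\begin{proof}
Choose $A\in\cB$ maximising $\|\mu_A\|_1$ and let $Z=\Phi(A)$. The function $f=\mu_A-\nu$ is $(\delta,\gamma)$-uniform, with $\|f\|_1\le2$ and $\|f\|_2\le2/\sqrt k$. Let $u=\nu'+f=\mu_A-\nu1_T$. Replacing one factor at a time, we see that
\begin{equation}\label{l1}
\|\Phi[\mu_A]-\Phi[u]\|_1=O(\theta).
\end{equation}

The difference $\Phi[u]-\Phi[\nu']$ is a sum of $2^h-1$ convolutions, in which the $i$th factor is $\nu'_i$ or $f_i$ and at least one factor is of the second kind. We estimate each of them by starting from one factor and attaching the others one by one, on the left or on the right. Attaching $\nu'_i$ does not increase the $\ell^2$ norm. Attaching $f_i$ multiplies it by at most $\delta$ and adds $O(\gamma)$. The term with no factor $\nu'_i$ therefore has norm at most
\begin{equation*}
\frac{2\delta^{h-1}}{\sqrt k}+O(\gamma)=\frac{2\theta^{2h-2}}{\sqrt m}+O(\gamma),
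\end{equation*}
by the definition of $r$. In any other term we start from a factor $\nu'_i$. Since $\|\nu'\|_2^2\le\|\nu'\|_\infty\le2/(\theta^2m)$, this gives the bound $\delta\|\nu'\|_2+O(\gamma)=O(\theta/\sqrt m)$. Altogether
\begin{equation}\label{l2}
\|\Phi[u]-\Phi[\nu']\|_2=O(\theta/\sqrt m).
\end{equation}

Now sum over $Z$, using \eqref{l1}, \eqref{l2} and the Cauchy--Schwarz inequality. As $\Phi[\mu_A]$ is supported on $Z$, we obtain $\Phi[\nu'](Z)\ge\|\mu_A\|_1^h-O(\theta)$. On the other hand $\Phi[\nu'](G)=\|\nu'\|_1^h\le\|\mu_A\|_1^h$ by the choice of $A$.
\end{proof}

Next we show that a single pair can serve a noticeable part of any family.

\begin{lm}\label{onepair}
Let $0<\eta\le\frac12$ and let $\cB_0\subset\cA$ be nonempty. There are an $\eta$-concentrated set $X$ and a set $E$ with $|E|\le\eta m$ such that $|A\setminus(X\cup E)|\le\eta k$ for a proportion at least $n^{-O(\eta^{-b}r\log m)}$ of the sets $A\in\cB_0$.
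\end{lm}

\begin{proof}
Put $\rho=\frac12(\eta/4)^h$ and $\theta=\eta\rho^h/C_1$. Starting from $\cB_0$ and $E_0=\emptyset$, we construct nonempty families $\cB_j$ and sets $E_j$ such that
\begin{equation}\label{invariant}
|E_j|\le j\theta^2m/2\qquad\text{and}\qquad|A\cap E_j|\ge j\theta k/2\quad\text{for all }A\in\cB_j.
\end{equation}
Given these, apply Proposition \ref{sample} with $E=E_j$ and with $\delta,\gamma$ as in Lemma \ref{model}, so that $t=O(\theta^{-5}r\log m)$. Let $\cB$ be the largest intersection of $\cB_j$ with a class, and define $\nu$, $T$ and $\nu'$ as in that lemma. If $\nu(T)\le\theta$, we stop. Otherwise at least $\theta|\cB|/2$ sets $A\in\cB$ have $\mu_A(T)\ge\theta/2$. Let them form $\cB_{j+1}$ and let $E_{j+1}=E_j\cup T$. Since $|T|\le\theta^2m/2$ and $\mu_A$ vanishes on $E_j$, condition \eqref{invariant} is preserved.

By \eqref{invariant} we stop at some $j\le2/\theta$. At that point $E=E_j$ has at most $\theta m\le\eta m$ elements, and
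\begin{equation*}
|\cB|\ge(\theta/2)^jn^{-t(j+1)}|\cB_0|\ge n^{-O(\theta^{-6}r\log m)}|\cB_0|.
\end{equation*}
Here $\theta^{-6}=O(\eta^{-b})$. Lemma \ref{model} provides $Z$ with $|Z|\le m$ and $\Phi[\nu'](G\setminus Z)\le\eta\rho^h$. Let
\begin{equation*}
X=\{y\in Y:\nu'(y)\ge\rho/m\}.
\end{equation*}
Each tuple of elements of $X$ with product outside $Z$ contributes at least $(\rho/m)^h$ to $\Phi[\nu'](G\setminus Z)$. Hence $X$ is $\eta$-concentrated.

It remains to see that $X$ carries nearly all of $\nu$. Let $w=\nu'1_{Y\setminus X}$. We have $\|\Phi[w]\|_\infty\le\|w\|_\infty\le\rho/m$, so
\begin{equation*}
\|w\|_1^h=\Phi[w](Z)+\Phi[w](G\setminus Z)\le\rho+\eta\rho^h\le(\eta/4)^h.
\end{equation*}
Therefore $\nu(Y\setminus X)\le\eta/4+\theta\le\eta/2$. The left-hand side is the average of $|A\setminus(X\cup E)|/k$ over $A\in\cB$. By Markov's inequality at least half of the members of $\cB$ have the required property.
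\end{proof}

\begin{proof}[Proof of Proposition \ref{popular}]
Apply Lemma \ref{onepair} repeatedly, each time to the sets not yet served. If $\alpha$ is the proportion guaranteed by the lemma, nothing is left after $\alpha^{-1}\log|\cA|+1$ steps. Since $\log|\cA|\le n$, the bound follows.
\end{proof}

\section{Completing the proof}\label{sec-complete}

To get Theorem \ref{main} we have to pass from popular products to all products. For two summands in an abelian group this was done by Shao \cite{shao}. We extend his result to our setting.

\begin{prp}\label{removal}
For every $h\ge2$ and $0<\epsilon<1$ there is $\eta_0(h,\epsilon)>0$ such that if $\eta\le\eta_0(h,\epsilon)$, then every $\eta$-concentrated set $X$ has a subset $X'$ with $|X\setminus X'|\le\epsilon m$ and $|\Phi(X')|\le(1+\epsilon)m$.
\end{prp}

We need two known results. A \emph{$K$-approximate group} is a finite symmetric set $H\ni1$ such that $H^2$ is covered by $K$ left translates of $H$. The first result is contained in \cite[Theorem 4.6]{tao}.

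\begin{thm}[Tao]\label{tao}
For every $K_0$ there is $K$ such that the following holds. If $U,V\subset G$ are finite and nonempty, $|U|=|V|$ and $|UV|\le K_0|U|$, then there is a $K$-approximate group $H$ with $|H|\le K|U|$ such that $U$ is covered by $K$ left translates of $H$ and $V$ by $K$ right translates of $H$.
\end{thm}

The second is the removal lemma for cycles, in the form used by Kr\'al', Serra and Vena \cite{ksv}; see also \cite{alon-shapira}. In a graph with disjoint vertex classes $V_0,\ldots,V_h$, call a cycle $v_0v_1\ldots v_h$ \emph{transversal} if $v_i\in V_i$ for all $i$.

\begin{thm}[Removal lemma]\label{cycles}
For every $h\ge2$ and $\kappa>0$ there is $\kappa'>0$ such that, in any such graph with $v$ vertices and at most $\kappa'v^{h+1}$ transversal cycles, all of these cycles can be destroyed by deleting at most $\kappa v^2$ edges.
\end{thm}

This is the only reason why our constant in Theorem \ref{main} is of tower type in $1/\epsilon$.

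\begin{proof}[Proof of Proposition \ref{removal}]
Implied constants in this proof depend on $h$ and $\epsilon$, but not on $\eta$. Let $N=|X|$. If $N\le\epsilon m$ we take $X'=\emptyset$, so assume that $\epsilon m<N\le2m$. Let $Z$ be the set from the definition of concentration. We may assume that $\eta'=\eta\epsilon^{-h}$ is at most $\epsilon/(64h)$.

We first bound the products of two consecutive factors. Let $1\le i<h$. Fixing the other $h-2$ coordinates suitably, we find a set $Z_i$ of size at most $m$ such that $\phi_i(x)\phi_{i+1}(y)\in Z_i$ for all but $\eta'N^2$ pairs $(x,y)\in X\times X$. Remove every element which, for some $i$, is the first coordinate of more than $N/4$ exceptional pairs, or the second coordinate of more than $N/4$ of them. This removes at most $8h\eta'N\le\epsilon m/4$ elements. Call the remaining set $X^*$. For $x,y\in X^*$ we have
\begin{equation*}
\phi_i(x)\phi_{i+1}(y)=\big(\phi_i(x)\phi_{i+1}(y')\big)\big(\phi_i(x')\phi_{i+1}(y')\big)^{-1}\big(\phi_i(x')\phi_{i+1}(y)\big).
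\end{equation*}
For at least $N^2/4$ pairs $(x',y')\in X\times X$ all three brackets lie in $Z_i$, and different pairs give different triples of brackets. Hence $|\phi_i(X^*)\phi_{i+1}(X^*)|\le4m^3/N^2=O(|X^*|)$.

Theorem \ref{tao} now gives $O(1)$-approximate groups $H_1,\ldots,H_{h-1}$ of size $\Theta(m)$ such that $\phi_i(X^*)$ is covered by $O(1)$ left translates of $H_i$, and $\phi_{i+1}(X^*)$ by $O(1)$ right translates. Divide $X^*$ into $O(1)$ parts, so that in each of these coverings the image of a part lies in a single translate. Discarding the small parts, at most $\epsilon m/4$ elements in total, we are left with a set $X^{**}$ all of whose parts have size $\Omega(m)$. Write $X_i=\phi_i(X^{**})$ and
\begin{equation*}
V_0=H_1X_1^{-1},\qquad V_1=H_1,\qquad V_i=V_{i-1}X_i\quad(2\le i\le h).
\end{equation*}

We claim that for $1\le i<h$ the set $V_i$ is covered by $O(1)$ left translates of $H_i$. This is clear for $i=1$. For $1<i<h$, let $Q$ be the image under $\phi_i$ of one of the parts. Then $QQ^{-1}\subset H_{i-1}^2$ and $Q^{-1}Q\subset H_i^2$. Take a maximal set $U\subset H_{i-1}Q$ for which the translates $uQ^{-1}$, $u\in U$, are disjoint. They lie in $H_{i-1}^3$, so $|U|=O(1)$. By maximality
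\begin{equation*}
H_{i-1}Q\subset UQ^{-1}Q\subset UH_i^2,
\end{equation*}
and the claim follows by induction. Moreover $V_h$ is covered by $O(1)$ sets of the form $gH_{h-1}^2g'$, and $V_0$ by $O(1)$ sets of the form $H_1^2g$. Thus $|V_i|=O(m)$ for all $i$.

We finish with the construction from \cite{ksv}. Let $D=\Phi(X^{**})\setminus Z$ and take disjoint copies of $V_0,\ldots,V_h$. Join $v\in V_{i-1}$ to $v'\in V_i$ if $v^{-1}v'\in X_i$, and join $v\in V_0$ to $v'\in V_h$ if $v^{-1}v'\in D$. Label the edge by $v^{-1}v'$, treating labels from different pairs of classes as different. This graph has $\Theta(m)$ vertices and at most $|V_0|\eta m^h$ transversal cycles. If $\eta$ is small enough, Theorem \ref{cycles} destroys them by deleting at most $\epsilon m|H_1|/(4h+4)$ edges. Call a label \emph{spoiled} if at least $|H_1|/(h+1)$ deleted edges carry it. There are at most $\epsilon m/4$ spoiled labels.

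A solution of $x_1\cdots x_h=z$ with $x_i\in X_i$ and $z\in D$ yields $|H_1|$ disjoint transversal cycles
\begin{equation*}
vx_1^{-1},\ v,\ vx_2,\ \ldots,\ vx_2\cdots x_h\qquad(v\in H_1),
\end{equation*}
all with the same labels. One of $x_1,\ldots,x_h,z$ is therefore spoiled. Let $X'$ consist of those $x\in X^{**}$ for which none of the labels $\phi_i(x)\in X_i$ is spoiled. Then $|X\setminus X'|\le\epsilon m$, and every element of $\Phi(X')\setminus Z$ is a spoiled label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Proposition \ref{popular} with $\eta=\min(\epsilon/2,\eta_0(h,\epsilon/2))$. Replace each pair $(X,E)$ by $(X',E\cup(X\setminus X'))$, where $X'$ comes from Proposition \ref{removal} applied with $\epsilon/2$.
\end{proof}

We close the section with the examples promised in the introduction. In all of them $\epsilon$ is small, and we use the bound $|X\cup E|\le3m$.

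First let $Y=[n]$ and $\Phi(A)=hA$. Take $s\mid k$ and $m=hs^{h-1}k$, so that $s\le r\le2s$, and let $n\ge m^3$ be large. Cut $[n]$ into $N=\lfloor ns/k\rfloor$ intervals of length $k/s$, ignoring the remainder. Any union of $s$ of them belongs to $\cA$. A set of size $3m$ meets at most $3m$ intervals. By Lemma \ref{binomial}, the unions having half of their elements in that set form a proportion at most $2^s(3m/N)^{s/2}$. Thus $n^{\Omega(r)}$ pairs are needed in Theorem \ref{main}. The same example gives $|\cA|\ge\binom Ns\ge n^{s/2}$, so the conclusion of Theorem \ref{count} fails once $s\log n>2k\log(3m)$. This shows that \eqref{range} is sharp up to the power of $\log k$.

Next let $Y=G=\mathbb{F}_2^d$, $\Phi(A)=hA$ and $k=m=2^j$, so that $r=1$. The family $\cA$ contains at least $(n/k)^j$ subspaces. A subspace is spanned by any subset containing more than half of it, so one pair serves at most $(3m)^j$ of them. Hence the factor $\log m$ cannot be deleted.

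Finally let $Y=[n]$, $\Phi(A)=A+A$ and $20k\le m\le\min(k^2,n)$, and put $j=\lfloor\sqrt m/5\rfloor$. The union of $[k-j]$ with any $j$ integers from $(k,0.9m]$ belongs to $\cA$. Here $|X\cup E|\le0.6m$, so covering all these sets entirely would take at least $(4/3)^j$ pairs. This is why Theorem \ref{main} has to leave some elements uncovered.

\section{Counting sets with small product set}

When we count, the uncovered elements have to be paid for, and a priori each of them can be chosen in $n$ ways. The next lemma, an iteration of Ruzsa's covering argument, reduces this to a power of $m$.

\begin{lm}\label{envelope}
There is a family of $n^{O_h(r\log m)}$ subsets of $Y$, each of size $O_h(m^4)$, such that every $A\in\cA$ is contained in one of them.
\end{lm}

\begin{proof}
Proposition \ref{popular} with $\eta=\frac12$ gives $n^{O_h(r\log m)}$ sets $U=X\cup E$ of size at most $2m$, such that each $A\in\cA$ has $|A\cap U|\ge k/2$ for one of them. Fix such $A$ and $U$, and put $s=\lceil3r\rceil$ and $P_h=\phi_h(A\cap U)$. For $i=h-1,\ldots,1$ in turn, try to choose $W_i\subset A$ of size $s$ so that the translates $\phi_i(w)P_{i+1}$, $w\in W_i$, are disjoint, and let $P_i$ be their union. We cannot succeed every time, since $P_1\subset\Phi(A)$ would then have at least $s^{h-1}k/2>m$ elements.

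At the step $i$ where we fail, take a maximal set $W_i\subset A$ with disjoint translates. Then $|W_i|<s$ and
\begin{equation*}
\phi_i(A)\subset\phi_i(W_i)P_{i+1}P_{i+1}^{-1}\subset\phi_i(W_i)QQ^{-1},
\end{equation*}
where $Q=\phi_{i+1}(W_{i+1})\cdots\phi_{h-1}(W_{h-1})\phi_h(U)$. The set on the right has at most $4s^{2h-3}m^2=O_h(m^4)$ elements. It is determined by $U$, $i$ and $W_i,\ldots,W_{h-1}$, which leaves at most $h(n+1)^{hs}$ possibilities for each $U$. We take its preimage under $\phi_i$.
\end{proof}

In the range \eqref{range} we can now afford containers that cover the sets entirely. Put $B=(h-1)(b+2)$.

\begin{prp}\label{exact}
Let $0<\epsilon<1$ and suppose that \eqref{range} holds with $c$ small enough in terms of $h$ and $\epsilon$. There is a family of at most $e^{\epsilon k}$ pairs $(X,E)$ of subsets of $Y$, with $|\Phi(X)|\le(1+\epsilon)m$ and $|E|\le\epsilon m$, such that every $A\in\cA$ is contained in $X\cup E$ for some pair.
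\end{prp}

\begin{proof}
Let $n'=O_h(m^4)$ be the bound on the sizes in Lemma \ref{envelope} and put
\begin{equation*}
\eta=\min\Big(\eta_0(h,\epsilon/2),\ \frac\epsilon4,\ \frac\epsilon{2\log(n'+1)}\Big).
\end{equation*}
For each set $Y'$ from that lemma with $|Y'|\ge k$, apply Proposition \ref{popular} with $Y'$ in place of $Y$. In each resulting pair move at most $\epsilon m/2$ elements from $X$ to $E$ by Proposition \ref{removal}. Then add at most $\eta k$ elements of $Y'$ to $E$ in all possible ways, of which there are at most $(n'+1)^{\eta k}\le e^{\epsilon k/2}$. The pairs obtained have the required properties. Since $1/\eta=O_{h,\epsilon}(\log m)$, the logarithm of their number is at most
\begin{equation*}
\epsilon k/2+O_{h,\epsilon}\big(r\log m\log n+r(\log m)^{b+2}\big).
\end{equation*}
By \eqref{range} we have $\log m\le h\log k$ and $r\log n\,(\log k)^{b+2}\le c^{1/(h-1)}k$. The second term is therefore at most $\epsilon k/2$ if $c$ is small.
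\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The lower bound was explained in the introduction. For the upper bound we may assume that $\cA$ is nonempty, so that $\ex(m)\ge k$. Put $M=\ex((1+\epsilon)m)+\epsilon m/2$ and note that $k\le M\le3m$. Proposition \ref{exact} with $\epsilon/10$, followed by Lemma \ref{binomial}, gives
\begin{equation*}
|\cA|\le e^{\epsilon k/10}\binom Mk\le\Big(1+\frac\epsilon6\Big)^k\binom Mk\le\binom{M+\epsilon m/2}k.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{integers}}

Since our containers have small sumsets, and not merely few popular sums, we can apply classical results to them directly. We use two. Bukh \cite{bukh} proved that, for $\lambda_i$ as in the theorem and finite $X\subset\mathbb{Z}$,
\begin{equation*}
|\lambda_1\cdot X+\cdots+\lambda_h\cdot X|\ge\Lambda|X|-o(|X|).
\end{equation*}
Freiman \cite{freiman} proved that if $|X+X|\le3|X|-4$, then $X$ lies in an arithmetic progression of length $|X+X|-|X|+1$.

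\begin{proof}[Proof of Theorem \ref{integers}]
Take $Y=[n]$ and $\phi_i(x)=\lambda_ix$. Intervals show that $\ex(m)\ge\lfloor m/\Lambda\rfloor$, and Bukh's theorem gives $\ex((1+\epsilon)m)\le(1+\epsilon+o(1))m/\Lambda$. The first assertion follows from Theorem \ref{count} by letting $\epsilon$ tend to zero slowly.

Now let all $\lambda_i$ equal $1$ and put $M=\lfloor m/h\rfloor\ge k$, so that $|\cA|\ge\binom Mk$. Fix $0<\beta\le1/(10h)$, and take the pairs from Proposition \ref{exact} with $\epsilon$ small in terms of $\beta$ and $h$. Call $A\in\cA$ \emph{bad} if every progression of length at most $(1+2h\beta)M$ misses more than $\beta k$ of its elements. We bound the number of bad sets inside a given $X\cup E$, for large $k$.

If $|X|\le(1-\beta)M$, then $|X\cup E|\le(1-\beta/2)M$. By Lemma \ref{binomial} this set has at most $(1-\beta/2)^k\binom Mk$ subsets of size $k$.

Suppose that $|X|>(1-\beta)M$. From $|hX|\ge|X+X|+(h-2)(|X|-1)$ we get
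\begin{equation*}
|X+X|-|X|+1\le(1+\epsilon)m-(h-1)(|X|-1)\le(1+2h\beta)M\le2|X|-3.
\end{equation*}
By Freiman's theorem $X$ lies in a progression of length at most $(1+2h\beta)M$. A bad subset of $X\cup E$ must then have more than $\beta k$ elements in $E$, and $|E|\le2h\epsilon M$. Enlarge $X\cup E$ to a set of size $2M$. Lemma \ref{binomial} bounds the number of bad subsets by
\begin{equation*}
2^k(h\epsilon)^{\beta k}\binom{2M}k\le\big(4e(h\epsilon)^\beta\big)^k\binom Mk.
\end{equation*}

Summing over the pairs, we see that the proportion of bad sets is at most
\begin{equation*}
e^{\epsilon k}\Big((1-\beta/2)^k+\big(4e(h\epsilon)^\beta\big)^k\Big),
\end{equation*}
which tends to zero if $\epsilon$ is small enough. As $\beta$ was arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Estimates of binomial coefficients}

For real $x$ we put $\binom xk=x(x-1)\cdots(x-k+1)/k!$ if $x\ge k$, and $\binom xk=0$ otherwise.

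\begin{lm}\label{binomial}
If $k\le x\le y$, then
\begin{equation*}
\Big(\frac yx\Big)^k\binom xk\le\binom yk\le\Big(\frac{ey}x\Big)^k\binom xk.
\end{equation*}
Moreover, among the $k$-element subsets of a set of size $N$, those having at least $j$ elements in a given subset of size $u$ form a proportion at most $2^k(u/N)^j$.
\end{lm}

\begin{proof}
The first inequality holds because $(y-i)/(x-i)\ge y/x$ for $0\le i<k$. The second follows from $\binom yk\le(ey/k)^k$ and $\binom xk\ge(x/k)^k$. For the last statement choose $k$ distinct elements at random, one after another. Any $\lceil j\rceil$ prescribed choices all fall in the given subset with probability at most $(u/N)^j$, and there are at most $2^k$ ways to prescribe them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{The chromatic number of random Cayley graphs}, European J. Combin. \textbf{34} (2013).

\bibitem{abms} N. Alon, J. Balogh, R. Morris and W. Samotij, \emph{A refinement of the Cameron--Erd\H{o}s conjecture}, Proc. Lond. Math. Soc. \textbf{108} (2014).

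\bibitem{alon-pham} N. Alon and H. T. Pham, \emph{Random Cayley graphs and random sumsets}, arXiv:2509.02561.

\bibitem{alon-roichman} N. Alon and Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994).

\bibitem{alon-shapira} N. Alon and A. Shapira, \emph{Testing subgraphs in directed graphs}, J. Comput. System Sci. \textbf{69} (2004).

\bibitem{bukh} B. Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. \textbf{17} (2008).

\bibitem{campos} M. Campos, \emph{On the number of sets with a given doubling constant}, Israel J. Math. \textbf{236} (2020).

\bibitem{ccmms} M. Campos, M. Collares, R. Morris, N. Morrison and V. Souza, \emph{The typical structure of sets with small sumset}, arXiv:1910.11324.

\bibitem{ccsw} M. Campos, M. Coulson, O. Serra and M. W\"otzel, \emph{The typical approximate structure of sets with bounded sumset}, arXiv:2108.06253.

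\bibitem{cdm} M. Campos, G. Dahia and J. P. Marciano, \emph{Counting sets with given doubling via dimension}, arXiv:2609.05384.

\bibitem{croot-sisask} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem{freiman} G. A. Freiman, \emph{Foundations of a structural theory of set addition}, Amer. Math. Soc., 1973.

\bibitem{green-primes} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005).

\bibitem{green-morris} B. Green and R. Morris, \emph{Counting sets with small sumset and applications}, Combinatorica \textbf{36} (2016).

\bibitem{ksv} D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem{lms} D. Liu, L. Mattos and T. Szab\'o, \emph{On the number of sets with small sumset}, arXiv:2407.04492.

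\bibitem{mazur} P. Mazur, \emph{A structure theorem for sets of small popular doubling}, arXiv preprint, 2015.

\bibitem{nv} R. Nenadov and L. Verlinde, \emph{The typical structure of sets with large sumset}, arXiv:2605.29680.

\bibitem{shao} X. Shao, \emph{On an almost all version of the Balog--Szemer\'edi--Gowers theorem}, arXiv:1811.10707.

\bibitem{tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008).

\end{thebibliography}

\end{document}
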